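# Local Quantum Fields without Mandelstam Analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that maximal (Mandelstam) analyticity of the scattering amplitude of the lightest particle does not follow from the linear axioms of quantum field theory. We construct local, Poincaré covariant scalar fields with indefinite metric in four-dimensional space-time. They have the mass spectrum of a pion and satisfy the LSZ asymptotic condition, but their right angle amplitude cannot be continued to the upper half of the energy plane. The truncated four point function is a series of double box graphs. Its terms are exponentially small at all real momenta, because three stable lines cannot meet on shell, but they are not small in the double spectral region. The models are not unitary, so the question remains open for positive metric.

**Keywords:** *Mandelstam analyticity, linear program, QFT with indefinite metric, Landau singularities.*

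## 1 Introduction

Mandelstam [Man1] proposed in 1958 that the two-particle amplitude is analytic in the invariants $s,t,u$, apart from poles and cuts on the real axes. For the lightest particle of a massive theory this hypothesis, now called lightest particle maximal analyticity, is a working assumption of the S-matrix bootstrap [CSZ1, CSZ2, GLTZ]. It has not been derived from field theory; see [Mar3, CSZ1].

Rigorous analyticity properties come from the *linear program*, which uses locality, covariance and the mass spectrum, but not positivity. For pions it gives dispersion relations for $-28m^2<t\le0$, the Lehmann ellipses, joint analyticity in two variables, and crossing [Le1, Le2, Man2, BEG]. These results describe only a part of the envelope of holomorphy of the four point function, which has never been computed. The problem is whether the completed linear program would give the whole Mandelstam domain.

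The classical counterexamples are Jost's vertex function [Jo], anomalous thresholds [KSW] and acnodes [ELPT]. They need external particles that are heavy compared with some intermediate states, so they do not concern the lightest particle. Martin [Mar1] enlarged the pion domain by means of positivity and crossing. According to the account in [Mar3], he also showed that the domain so obtained is smaller than Mandelstam's [Mar2]. We know of no earlier example of a local field with a pion spectrum that violates maximal analyticity.

Here we construct such fields, and so answer the question in the negative. We use the method of Albeverio and Gottschalk [AG]. For truncated Wightman functions the axioms without positivity are linear, and a solution with controlled mass shell singularities defines a field on a Krein space together with its asymptotic fields. In [AG] a fixed local "structure function" is multiplied by polynomials, in order to interpolate scattering data. We take the structure functions of a two-loop graph and sum infinitely many of them.

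The mechanism is as follows. On the leading Landau curve of the double box, three lines meet on shell at a vertex. We choose their masses so that this cannot happen for real momenta, whatever the external momenta are. Propagators concentrated near these masses then give exponentially small Wightman functions, while the analytically continued amplitude is not small. The three point function shows a related gap between the axiomatic and the perturbative domain [KW].

The work is organized as follows. Section 2 recalls the framework of [AG] and states the problem. In Section 3 we construct the structure functions of the double box and compute their amplitudes. Section 4 contains the main theorem. Section 5 supplements it and discusses its scope. The combinatorial and analytic lemmas used in Section 3 are proved in Appendices A and B.

## 2 Fields with indefinite metric and maximal analyticity

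We work in Minkowski space $\mathbb R^4$ with signature $(+,-,-,-)$, and the particle has mass $1$. We denote its forward mass shell by $H_1$, and put
$$\bar V_M^+=\{k:\ k^0>0,\ k^2\ge M^2\},\qquad \omega=(\mathbf k^2+1)^{1/2},\qquad \langle y\rangle=(1+|y|^2)^{1/2}.$$
Test functions are written as $f(x)=\int e^{-ikx}\hat f(k)\,dk$.

Fix $\varphi\in C_0^\infty((-\frac12,\frac12))$ equal to $1$ near $0$, and let $\chi^\pm(k)=\theta(\pm k^0)\varphi(k^2-1)$. For $\tau\in\mathbb R$ define $f_\tau$ by
$$\hat f_\tau=\big(\chi^+e^{i(k^0-\omega)\tau}+\chi^-e^{i(k^0+\omega)\tau}\big)\hat f .\tag{2.1}$$
An argument of a distribution is called *out* or *in* if we apply (2.1) in that variable and let $\tau\to+\infty$ or $\tau\to-\infty$. It is called *loc* if we leave it unchanged. The collection of these mixed limits is the form factor functional of [AG].

**Condition 2.1.** Let $W\in\mathcal S'(\mathbb R^{16})$. We require:

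L1) $W$ is Poincaré invariant and local.

L2) The energy-momentum of the state created by the last $j$ fields lies in $H_1\cup\bar V_3^+$ for $j=1,3$, and in $\bar V_2^+$ for $j=2$.

L3) $W$ tends to zero when its last $j$ arguments, $1\le j\le3$, are translated to space-like infinity.

L4) All mixed in/loc/out limits of $W$ exist, do not depend on the order of the limits, and are Poincaré invariant.

L5) $W$ is Hermitian: $W^*=W$, where $W^*(x_1,\dots,x_4)=\overline{W(x_4,\dots,x_1)}$.

Condition L2 describes the spectrum of a pion. The field is odd, the mass shell is isolated, and the even and odd continua start no lower than $2$ and $3$.

We use the following special case of [AG, Theorem 3.3 and Propositions 3.4, A.1]. The continuity condition imposed there is automatic, since only two truncated functions are non-zero.

**Theorem 2.2.** *Let $W$ fulfill Condition 2.1. Let $W_2^T$ be the two point function of the free field of mass $1$, let $W_4^T=W$, and let all other truncated functions vanish. These are the truncated Wightman functions of a local relativistic quantum field $\phi$ with indefinite metric in the sense of Morchio and Strocchi [MS]. The field satisfies the LSZ asymptotic condition with respect to free fields $\phi^{\rm in/out}$ of mass $1$. The inner product is positive semidefinite on the spaces of in-states and of out-states.*

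The (out, out, in, in) limit of $W$ is the connected two-particle S-matrix. As usual we write its kernel as $i(2\pi)^4\delta(\sum k_j)\,\mathcal A(s,t,u)$, where $s+t+u=4$.

**Definition 2.3.** The amplitude $\mathcal A$ is *maximally analytic* if, on the physical region $s>4$, $t,u<0$, it is the boundary value from $\operatorname{Im}s>0$ of a function holomorphic in
$$\mathcal M=\{(s,t,u)\in\mathbb C^3:\ s+t+u=4,\quad s,t,u\notin[4,\infty)\}.$$

No growth condition is imposed. The property is therefore weaker than the Mandelstam representation with any number of subtractions.

## 3 Structure functions of the double box

A *weight* is a function $\rho=\psi^{(16)}$ with complex valued $\psi\in C_0^\infty((9,\infty))$. Its Wightman, time-ordered and anti-time-ordered propagators are $D(x)=(2\pi)^{-4}\int e^{-iqx}\hat D(q)\,dq$, where
$$\hat D^+=2\pi\theta(q^0)\rho(q^2),\qquad \hat D^T=\int\frac{i\rho(a)\,da}{q^2-a+i0},\qquad \hat D^{\bar T}=\int\frac{-i\rho(a)\,da}{q^2-a-i0}.\tag{3.1}$$
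With $w(\alpha)=\int\rho(a)e^{-i\alpha a}da$ we have
$$\hat D^T(q)=\int_0^\infty w(\alpha)e^{i\alpha q^2}d\alpha,\qquad D^T(x)=\frac{-i}{16\pi^2}\int_0^\infty w(\alpha)\,e^{-ix^2/4\alpha}\,\frac{d\alpha}{\alpha^2}.\tag{3.2}$$
Similar formulae hold for $D^{\bar T}$.

Since $w(\alpha)=O(\alpha^{16})$, both $D^T$ and $D^{\bar T}$ are $C^{14}$ functions with polynomially bounded derivatives. So is $D^+$. Indeed, it equals $D^T$ for $x^0\ge0$ and $D^{\bar T}$ for $x^0\le0$, and these two agree at space-like points. All these bounds, and $\sup|\hat D|$, are controlled by finitely many derivatives of $\psi$. The propagators (3.1) with $\rho=\delta(a-1)$ are denoted by $\Delta^+,\Delta^T,\Delta^{\bar T}$.

Let $\Gamma$ be the following graph, with external legs at the vertices $1,2,3,4$.

```
1 ─── 5 ─── 4
│     │     │
2 ─── 6 ─── 3
```

The lines $15,54,26,63$ are the *rails*. The lines $12,34$ are the *outer rungs*, and $56$ is the *middle rung*. Each line $e$ carries a weight $\rho_e$, and we write $\rho=(\rho_e)$.

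We use the sector rules of Ostendorf [Os] and Steinmann [St]. Eight *sectors* are numbered from left to right. The odd ones have type $\bar T$ and the even ones type $T$. The external point $x_j$ lies in sector $2j$, and a map $\sigma$ assigns a sector to each vertex. The factors are:

- $i$ for a vertex in a $T$ sector, and $-i$ for a vertex in a $\bar T$ sector;
- $D^T$ or $D^{\bar T}$ for a line inside one sector;
- $D^+(y-y')$ for a line between two sectors, where $y$ is the end further to the left.

Let $G_\sigma(y_1,\dots,y_6)$ be the product of the vertex and line factors of $\Gamma$. For $\pi\in S_4$ join $x_j$ to the vertex $\pi(j)$ by a line of mass $1$. The same rules assign to this line a factor $\Delta_j(x_j-y_{\pi(j)})$, where $\Delta_j$ is one of $\Delta^+(\pm\,\cdot)$ and $\Delta^T$.

**Definition 3.1.** Let $g$ be real, with $\hat g\in C_0^\infty$ and $g(0)=1$. The *structure function* $W[\rho]$ is the limit, as $\epsilon\to0$, of
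$$W_\epsilon[\rho](x_1,\dots,x_4)=\sum_{\pi,\sigma}\int G_\sigma(y)\prod_{j=1}^4\Delta_j(x_j-y_{\pi(j)})\prod_{v=1}^6g(\epsilon y_v)\,dy .\tag{3.3}$$

The existence of the limit rests on two lemmas, which are proved in Appendix B.

**Lemma 3.2.** *We have*
$$\int G_\sigma(y)e^{-i\sum p_vy_v}dy=(2\pi)^4\delta\big(\textstyle\sum p_v\big)\,h_\sigma(p_2,\dots,p_6)$$
*with a smooth function $h_\sigma$. For each multi-index $\gamma$ there are $C,L$ such that*
$$|\partial^\gamma h_\sigma(p)|\le C\langle p\rangle^L\prod_e\|\psi_e\|_{C^L}.$$
*The constants are uniform for weights supported in a fixed compact set.*

**Lemma 3.3.** *Put $(\Delta f)(y)=\int f(x)\Delta(x-y)\,dx$. There is a Schwartz norm such that, for $\Delta=\Delta^+(\pm\,\cdot),\Delta^T$ and all $\tau$,*
$$|\Delta f(y)|+|\Delta f_\tau(y)|\le\|f\|\,\langle y\rangle^{-3/2}.$$
*For the two Wightman lines, $\Delta f_\tau=\Delta f$. As $\tau\to\pm\infty$, the function $\Delta^Tf_\tau$ converges pointwise to $\Delta^+(\pm\,\cdot)f$.*

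Let $h^0_\sigma$ be the restriction of $h_\sigma$ to $p_5=p_6=0$. Put
$$|\rho|_{r,L}=\max_\sigma\max_{|\gamma|\le r}\ \sup_p\ \langle p\rangle^{-L}|\partial^\gamma h_\sigma^0(p)|.$$
We write $h_T^0$ for $h^0_\sigma$ when all vertices lie in one $T$ sector.

**Proposition 3.4.**

*(i) $W[\rho]$ exists and fulfills L1–L4. Moreover $W[\rho]^*=W[\bar\rho]$.*

*(ii) There is $r\in\mathbb N$, and for each $L$ a Schwartz norm, such that*
$$|W[\rho](f)|\le|\rho|_{r,L}\,\|f\|.$$
*The same bound holds if any of the arguments of $f$ are translated or subjected to (2.1).*

*(iii) The amplitude $\mathcal A[\rho]$ is the sum of $-ih_T^0$ over the $24$ assignments of the external momenta to the legs.*

*Proof.* Expand a test function of four variables in products of Hermite functions. Lemma 3.3 then gives
$$|(\Delta_1\otimes\dots\otimes\Delta_4)f(y_1,\dots,y_4)|\le\|f\|\prod_j\langle y_j\rangle^{-3/2}\tag{3.4}$$
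for some Schwartz norm. This holds also after applying (2.1) in any of the variables.

In momentum space, a term of (3.3) smeared with $f$ equals
$$\int\prod_v\hat g(l_v)\,dl_v\int dy\;e^{-i\epsilon y\cdot\sum l_v}\,\big((\Delta_1\otimes\dots\otimes\Delta_4)f^{\epsilon l}\big)(y,y,y,y).\tag{3.5}$$
Here $f^{\epsilon l}$ is obtained by multiplying $\hat f(k)$ by $h_\sigma(p)$, with $p_{\pi(j)}=k_j+\epsilon l_{\pi(j)}$ and $p_v=\epsilon l_v$ for $v=5,6$.

By Lemma 3.2, $f^{\epsilon l}\to f^0$ in $\mathcal S$, uniformly for $l$ in the support of the integral. Since $\langle y\rangle^{-6}$ is integrable on $\mathbb R^4$, the limit of (3.5) exists and equals
$$\int dy\;\big((\Delta_1\otimes\dots\otimes\Delta_4)f^{0}\big)(y,y,y,y).\tag{3.6}$$
It does not depend on $g$, and it is Poincaré invariant.

Translations and the operation (2.1) commute with $f\mapsto f^0$. Hence (3.4) and Hölder's inequality give (ii). They also give L3, because for $1\le j\le3$
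$$\int\langle y\rangle^{-3(4-j)/2}\langle y-a\rangle^{-3j/2}dy\to0\qquad(|a|\to\infty).$$
Lemma 3.3 and dominated convergence give L4. In the limit, an out point stands immediately to the left of its sector and an in point immediately to the right.

For locality let $x_j$ and $x_{j+1}$ be space-like separated. Either of them is the later one in a suitable Lorentz frame. By Lemma A.1(c), both orderings of the two fields therefore equal the expression in which the two points lie in one $T$ sector. This holds for $W_\epsilon$, and hence in the limit.

Complex conjugation combined with reversal of the arguments reverses the list of sectors, exchanges $T$ and $\bar T$, and conjugates the weights. Lemma A.1(b) then gives $W[\rho]^*=W[\bar\rho]$.

The energy-momentum in L2 is the sum of the momenta of the lines that cross a boundary between sectors. Internal lines contribute vectors in $\bar V_3^+$, and external lines contribute vectors in $H_1$. If no internal line crosses, all vertices lie on one side, and exactly $j$ or $4-j$ external lines cross. This proves L2.

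For (iii), the sectors and points in the (out, out, in, in) limit are arranged as
$$\bar T\;x_1\;T\,\bar T\;x_2\;T\,\bar T\,T\;x_3\;\bar T\,T\;x_4 .$$
We may restore the cut-off $g$, by the argument for (3.5). Lemma A.1(a) then reduces the list to $\bar T\,x_1x_2\,T\,x_3x_4$. Vertices in the leftmost sector would receive only positive energy, so for small $\epsilon$ momentum conservation leaves that sector empty. The remaining term is the one in (iii). ∎

It remains to make the amplitude explicit. For $p_1,\dots,p_4$ on the mass shell with sum zero, the vectors
$$P_1=p_1+p_2,\qquad P_2=p_1+p_4,\qquad P_3=p_1+p_3$$
are mutually orthogonal. Regard $\Gamma$ as an electrical network with resistances $\alpha_e>0$ [ELOP]. Let $I^j$ be the current when $\frac12$ enters at each of the two vertices occurring in $P_j$ and $\frac12$ leaves at each of the other two legs. Put $R_j(\alpha)=\sum_e\alpha_e(I_e^j)^2$.

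The function $R_j$ is smooth and homogeneous of degree one. It satisfies
$$\partial R_j/\partial\alpha_e=(I^j_e)^2,\qquad 0\le R_j\le\sum_e\alpha_e .$$
The form $\sum\alpha_eq_e^2$ is stationary in the loop momenta at $q_e=\sum_jI_e^jP_j$. By orthogonality its value there is $Q=\sum_jR_js_j$, where $s_j=P_j^2$. Gaussian integration in (3.2) gives
$$\mathcal A[\rho]=\frac{-4i}{(4\pi)^4}\sum_{(s_1,s_2,s_3)}\int_{\alpha>0}\frac{d\alpha}{U(\alpha)^2}\prod_ew_e(\alpha_e)\,e^{iQ(\alpha)}.\tag{3.7}$$
The sum runs over the six permutations of $(s,t,u)$. The Symanzik polynomial $U$ is a sum of products of two distinct $\alpha_e$, so $\prod\alpha_e^{16}/U^2$ is bounded by a monomial.

Now integrate over the common scale of the $\alpha_e$, and integrate by parts in the masses. With a constant $c_0>0$ and $\beta$ in the unit simplex, we obtain
$$\mathcal A[\rho]=c_0\sum_{(s_1,s_2,s_3)}\int d\beta\,\frac{\prod\beta_e^{16}}{U(\beta)^2}\,\Phi_\beta\big(Q(\beta)+i0\big),\qquad
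\Phi_\beta(z)=\int\frac{\prod_e\psi_e(a_e)\,da}{(\beta\cdot a-z)^{115}} .\tag{3.8}$$

## 4 A non-analyticity theorem

We first fix a solution of the Landau equations. Let $\alpha^0$ be as in the table below. The absolute values of the currents follow from Kirchhoff's laws.

| | $\alpha_e^0$ | $I^1_e$ | $I_e^2$ | $I^3_e$ |
|---|---|---|---|---|
| rails | $1$ | $1/2$ | $1/6$ | $1/3$ |
| outer rungs | $4$ | $0$ | $1/3$ | $1/6$ |
| middle rung | $3$ | $0$ | $1/3$ | $0$ |

Thus $(R_1,R_2,R_3)(\alpha^0)=(1,\frac43,\frac23)$.

Scattering at a right angle corresponds to the line $(s,t,u)=(4-2t,t,t)$, which is physical for $t<0$. On this line, with $s$ in the $j$-th place, $Q$ becomes
$$Q_j(\alpha,t)=t\,\zeta_j(\alpha)+4R_j(\alpha),\qquad \zeta_j=R_1+R_2+R_3-3R_j .\tag{4.1}$$
In particular $(\zeta_1,\zeta_2,\zeta_3)(\alpha^0)=(0,-1,1)$.

Fix $\Lambda\ge16$ and put $t_0=18\Lambda$. Define $a_e^0=(\partial Q_3/\partial\alpha_e)(\alpha^0,t_0)$. From the table,
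$$a^0_e=\Lambda+\tfrac49\ \text{ (rails)},\qquad a_e^0=\Lambda+\tfrac19\ \text{ (outer rungs)},\qquad a_e^0=2\Lambda\ \text{ (middle rung)}.\tag{4.2}$$

Let $\delta=\Lambda/10$, and let $\lambda\in C_0^\infty((-\delta,\delta))$ equal $1$ on $[-\delta/2,\delta/2]$. For $N\in\mathbb N$ let $\rho_N$ be the family of weights given by
$$\psi_{e,N}(a)=\lambda(a-a_e^0)\exp\Big(-\tfrac N2(a-a_e^0)^2+iN\alpha_e^0(a-a_e^0)\Big).\tag{4.3}$$
These are Gaussian wave packets in the squared masses, of the kind used in the Bros–Iagolnitzer transform [BI]. They are supported in $a>0.9\Lambda$, and their $C^L$ norms are $O(N^L)$.

For $\kappa>0$ and a complex sequence $\nu\in\ell^1$ define
$$W^\nu=\sum_{N=1}^\infty e^{\kappa N}\big(\nu_NW[\rho_N]+\bar\nu_NW[\bar\rho_N]\big).\tag{4.4}$$
Finally, put
$$\mathcal B=\{s+t+u=4,\ |s|+|t|+|u|<\Lambda/2\},\qquad \mathbb D=\{|t|<\tfrac12\},\qquad \mathbb H=\{\operatorname{Im}t>0\}.$$

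**Theorem 4.1.** *For every sufficiently small $\kappa>0$ the following hold.*

*(i) For each $\nu\in\ell^1$ the series (4.4) converges in $\mathcal S'$ and fulfills Condition 2.1. Hence it defines a local relativistic quantum field with indefinite metric, with the spectrum of a pion, which satisfies the LSZ asymptotic condition.*

*(ii) The amplitude $\mathcal A^\nu$ is continuous on the physical region. On the physical points of $\mathcal B$ it agrees with a function that is holomorphic in $\mathcal B$, symmetric in $s,t,u$, and real at real points.*

*(iii) For all $\nu$ outside a meagre subset of $\ell^1$, the right angle amplitude*
$$b^\nu(t)=\mathcal A^\nu(4-2t,t,t),\qquad t\in\mathbb D,$$
*has no holomorphic continuation to the upper or to the lower half-plane. For these $\nu$ the amplitude is not maximally analytic.*

The proof occupies the remainder of this section. The letters $C,c,L$ denote positive constants that do not depend on $N$ and may change from line to line.

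**Lemma 4.2.** *If $F$ is holomorphic in the disc $|a-a_e^0|<\delta$, then*
$$\Big|\int\psi_{e,N}(a)F(a)\,da\Big|\le Ce^{-cN}\sup|F|.$$
*The same holds for $\bar\psi_{e,N}$.*

*Proof.* The region $|a-a_e^0|>\delta/2$ contributes $O(e^{-N\delta^2/8})\sup|F|$. Replace the remaining interval by the other three sides of the rectangle above it of height $\eta=\min(1,\delta/4)$. On the top side, $|\psi_{e,N}|\le e^{N(\eta^2/2-\eta)}$, because $\alpha_e^0\ge1$. On the vertical sides, $|\psi_{e,N}|\le e^{N(\eta^2/2-\delta^2/8)}$. Both exponents are negative. The last assertion follows by conjugation. ∎

**Proof of statement (i).** *Step 1) The cubic vertex.* Suppose that $q$ is real and $|q^2-a_e^0|\ge2\delta$. Then $\hat D_e^+(q)=0$. The functions $\hat D_e^T(q)$ and $\hat D_e^{\bar T}(q)$ are constant multiples of
$$\int\psi_{e,N}(a)(q^2-a)^{-17}da,$$
so they are $O(e^{-cN})$ by Lemma 4.2, uniformly in $q$. For arbitrary real $q$ all three functions are $O(N^L)$.

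Now let three real momenta with sum zero enter the vertex $5$. Suppose that all three satisfy $|q_e^2-a_e^0|<2\delta$. By (4.2), in units of $\sqrt\Lambda$ the two rail masses lie in $(0.89,1.11)$ and the rung mass lies in $(1.34,1.49)$. So each mass is less than the sum of the other two.

This is impossible. Among three time-like vectors with sum zero, one is minus the sum of two vectors of equal time orientation. Its mass is then at least the sum of their masses.

Consequently, for every $\sigma$, the product of the three propagators at the vertex $5$ is $O(N^Le^{-cN})$, uniformly in all real momenta.

*Step 2) A weak bound.* Write $G_\sigma=Y_\sigma D_{12}D_{34}$, where $D_{12},D_{34}$ are the outer rungs and $Y_\sigma$ is the tree formed by the other five lines. For $F\in\mathcal S(\mathbb R^{16})$ consider
$$\lim_{\epsilon\to0}\int G_\sigma(y)\,F(y_1,\dots,y_4)\,g(\epsilon y_5)g(\epsilon y_6)\,dy .\tag{4.5}$$
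By Lemma 3.2 this is the integral of $(2\pi)^4h_\sigma^0\hat F$ over the twelve-dimensional plane $p_1+\dots+p_4=0$.

On the other hand, $\tilde F=FD_{12}D_{34}$ is of class $C^{13}$ with rapidly decreasing derivatives. Its Fourier transform is therefore bounded by $CN^L\|F\|\langle p\rangle^{-13}$, for a suitable Schwartz norm. The Fourier transform of $Y_\sigma$ is a momentum conserving delta function times the product of five bounded continuous propagators.

By dominated convergence, (4.5) is thus also the integral over the same plane of the Fourier transform of $\tilde F$ against this product, taken at $p_5=p_6=0$. Step 1 applies to the product. We conclude that
$$\Big|\int h_\sigma^0(p)\,F_0(p)\,dp\Big|\le CN^Le^{-cN}\|F_0\|\qquad\text{for all }F_0\in\mathcal S(\mathbb R^{12}),\tag{4.6}$$
with a fixed Schwartz norm.

*Step 3) A pointwise bound.* Let $r$ be as in Proposition 3.4(ii), and let $|\gamma|\le r$. Convolve $\partial^\gamma h_\sigma^0$ with a mollifier of width $\epsilon\le1$. The convolution is estimated by (4.6), and the error by the gradient bound of Lemma 3.2. This gives
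$$|\partial^\gamma h_\sigma^0(p)|\le CN^L\langle p\rangle^L\big(e^{-cN}\epsilon^{-L}+\epsilon\big).$$
Taking $\epsilon=e^{-cN/(L+1)}$ we find, with new constants,
$$|\rho_N|_{r,L}\le Ce^{-cN}.\tag{4.7}$$
The same argument applies to $\bar\rho_N$.

Let $\kappa<c$. By Proposition 3.4(ii) the series (4.4) converges, uniformly under translations of the arguments and in the times of (2.1). Hence L1–L4 pass to the sum. L5 follows from $W[\rho]^*=W[\bar\rho]$. Theorem 2.2 completes the proof of (i).

**Proof of statement (ii).** By (4.7) and Proposition 3.4(iii), $\mathcal A^\nu$ is the locally uniformly convergent series of the amplitudes of the terms in (4.4). So it is continuous.

For $(s,t,u)\in\mathcal B$ we have $|Q(\beta)|<\Lambda/2$. On the other hand, $\operatorname{Re}\beta\cdot a\ge0.9\Lambda$ whenever each $a_e$ lies in the complex disc $|a_e-a_e^0|<\delta$. Formula (3.8) therefore defines a holomorphic function in $\mathcal B$, symmetric in $s,t,u$.

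Applying Lemma 4.2 in one of the variables $a_e$ gives
$$|\mathcal A[\rho_N]|+|\mathcal A[\bar\rho_N]|\le Ce^{-cN}\quad\text{on }\mathcal B.\tag{4.8}$$
For small $\kappa$ the series thus converges uniformly on $\mathcal B$. At real points $\mathcal A[\bar\rho_N]=\overline{\mathcal A[\rho_N]}$, so the sum is real there. This proves (ii).

**Proof of statement (iii).** *Step 1) The single terms.* Let $b_N(t)$ be $\mathcal A[\rho_N]$ on the line $(4-2t,t,t)$, for $t\in\mathbb D$.

The function $\Phi_\beta$ in (3.8) is holomorphic off $[0.9\Lambda,\infty)$. Choose $e$ with $\beta_e\ge\frac17$ and integrate by parts $115$ times in $a_e$, so that the kernel becomes a logarithm. This shows that $\Phi_\beta$ is continuous up to the cut from either side. It also shows that $\Phi_\beta=O(N^L)$ on bounded sets, uniformly in $\beta$.

For $t\in\mathbb H$, the number $Q_j(\beta,t)$ is either non-real or equal to $4R_j\le4$. Hence (3.8) continues $b_N$ holomorphically to $\mathbb H\cup\mathbb D$, and
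$$|b_N(t)|\le CN^L\quad\text{on bounded subsets of }\mathbb H\cup\mathbb D .\tag{4.9}$$

For real $t>0$, the number $Q_j(\beta,t)$ can lie on the cut only if $\zeta_j(\beta)>0$. It is then approached from above as $\operatorname{Im}t\downarrow0$. So on $t>0$ the boundary value of $b_N$ from $\mathbb H$ is given by (3.7):
$$B_N(t)=\frac{-8i}{(4\pi)^4}\sum_{j=1}^3\int_{\alpha>0}\frac{d\alpha}{U^2}\prod_ew_{e,N}(\alpha_e)\,e^{iQ_j(\alpha,t)} .$$
This integral is defined for all real $t$, and it is $O(N^L)$ uniformly in $t$.

*Step 2) A lower bound.* Put
$$E_N(t)=\exp\big(-\tfrac N2(t-t_0)^2-iN(t-t_0)\big),\qquad J_N=\int_{\mathbb R}B_N(t)E_N(t)\,dt .$$
We claim that
$$N^{-215/2}J_N\ \text{ converges to a non-zero limit.}\tag{4.10}$$

From (4.3),
$$w_{e,N}(\alpha)=\alpha^{16}e^{-i\alpha a_e^0}\Big(\sqrt{2\pi/N}\;e^{-(\alpha-N\alpha_e^0)^2/2N}+r_{e,N}(\alpha)\Big).$$
The remainder $r_{e,N}$ comes from $\lambda-1$, and it is $O(e^{-cN})$ in every Schwartz norm. The integral over $t$ is Gaussian. Up to an error $O(N^Le^{-cN})$ and a non-zero constant factor, $J_N$ therefore equals
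$$N^{-4}\sum_{j=1}^3\int_{\alpha>0}\frac{\prod\alpha_e^{16}}{U^2}\exp\Big(-\frac{|\alpha-N\alpha^0|^2+(\zeta_j(\alpha)-N)^2}{2N}+i\Theta_j(\alpha)\Big)d\alpha ,$$
where $\Theta_j(\alpha)=Q_j(\alpha,t_0)-\alpha\cdot a^0$.

Substitute $\alpha=N\alpha^0+\sqrt N\,y$. The rational prefactor is homogeneous of degree $108$ and bounded by a monomial, and the Jacobian is $N^{7/2}$. After division by $N^{215/2}$, the integrands are dominated by $C\langle y\rangle^{108}e^{-|y|^2/2}$.

For $j=1,2$ we have $\zeta_j(\alpha^0)\ne1$, so the integrand tends to zero pointwise.

For $j=3$ we have $(\zeta_3(\alpha)-N)/\sqrt N\to\nabla\zeta_3(\alpha^0)\cdot y$. The definition of $a^0$ gives $\nabla\Theta_3(\alpha^0)=0$, and homogeneity then gives $\Theta_3(\alpha^0)=0$. Hence $\Theta_3(\alpha)\to\frac12y\cdot Hy$, where $H$ is the real Hessian of $\Theta_3$ at $\alpha^0$. The limit in (4.10) is thus a non-zero multiple of
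$$\int_{\mathbb R^7}\exp\Big(-\tfrac12|y|^2-\tfrac12(\nabla\zeta_3(\alpha^0)\cdot y)^2+\tfrac i2\,y\cdot Hy\Big)dy .$$
This is a Gaussian integral whose quadratic form has positive definite real part, so it does not vanish. This proves (4.10).

*Step 3) The category argument.* Let $X$ be the set of pairs $(\nu,F)\in\ell^1\times\mathcal O(\mathbb H\cup\mathbb D)$ with $F=b^\nu$ on $\mathbb D$. By (4.8), $X$ is a closed real subspace, hence a Fréchet space. Its projection to $\ell^1$ is continuous and injective. By the open mapping theorem [Rud, Theorem 2.11], either the image is meagre, or the projection is onto and has a continuous inverse.

Assume the second alternative. If $\mathbf e_N$ is the $N$-th unit vector of $\ell^1$, then
$$2e^{\kappa N}b_N=b^{\mathbf e_N}-i\,b^{i\mathbf e_N}.$$
It follows that, for every compact $K\subset\mathbb H$,
$$\sup_K|b_N|\le C_Ke^{-\kappa N}.\tag{4.11}$$

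Choose $0<\eta<\frac14$ with $\eta+\eta^2/2<\kappa/2$. In $J_N$, the region $|t-t_0|>1$ contributes $O(N^Le^{-N/2})$. By Step 1 we may replace $[t_0-1,t_0+1]$ by the other three sides of the rectangle of height $\eta$ above it. There
$$|E_N(t_0+x+iy)|=e^{N(-x^2/2+y^2/2+y)}.$$
By (4.9) the vertical sides contribute $O(N^Le^{-N/5})$. By (4.11) the top side contributes $O(e^{-\kappa N/2})$. So $J_N\to0$, which contradicts (4.10).

Hence, for $\nu$ outside a meagre set, $b^\nu$ does not continue to $\mathbb H$. Since $b^\nu$ is real on the real diameter of $\mathbb D$, it does not continue to the lower half-plane either.

*Step 4) Conclusion.* Suppose that $\mathcal A^\nu$ is the boundary value of a function $\tilde{\mathcal A}$ holomorphic in $\mathcal M$. Consider the difference between $\tilde{\mathcal A}$ and the function of (ii). It is holomorphic in $\mathcal M\cap\mathcal B$, which is star-shaped about $s=t=u=\frac43$ and hence connected.

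For $t$ in a small negative interval, the difference has zero boundary values on an interval of the $s$-axis. It therefore vanishes for these $t$ and for all $s$ in a half-disc. This is a set of uniqueness, so the difference vanishes identically.

The points $(4-2t,t,t)$ with $t\in\mathbb H$ belong to $\mathcal M$. Thus $\tilde{\mathcal A}$ continues $b^\nu$ to $\mathbb H$, which is excluded by Step 3. This completes the proof of Theorem 4.1. ∎

## 5 Scope of the counterexample

The failure is not a property of special solutions. It can be produced by an arbitrarily small perturbation of any solution, and it can be kept away from any given compact set of complex energies.

**Proposition 5.1.**

*(i) Let $W^0$ fulfill Condition 2.1, and let $\nu$ be as in Theorem 4.1(iii). Then $W^0+\epsilon W^\nu$ fulfills Condition 2.1 for all real $\epsilon$. Its amplitude is maximally analytic for at most one value of $\epsilon$.*

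*(ii) Let $K\subset\mathbb H$ be compact. If $\kappa$ is small enough, all the functions $b^\nu$ continue holomorphically to a connected open set containing $\mathbb D\cup K$.*

*Proof.* (i) Condition 2.1 and maximal analyticity are both linear.

(ii) Choose a connected open set $\Omega\supset K$ with compact closure in $\mathbb H$, such that $\Omega\cap\mathbb D$ is connected and non-empty. The estimates (4.8) and (4.9) hold for both $\rho_N$ and $\bar\rho_N$. By the two constants theorem, the corresponding amplitudes are $O(N^Le^{-c'N})$ on $\Omega$ for some $c'>0$. For $\kappa<c'$ the series for $b^\nu$ converges on $\mathbb D\cup\Omega$. ∎

**Remark 5.2.** Formula (3.3) also makes sense with several external points in one $T$ sector. The estimates of Sections 3 and 4 apply without change. They give tempered, Poincaré invariant time-ordered functions, which factorize by Lemma A.1(c) and have the same spectral property. The counterexample is thus not caused by a lack of time-ordered functions.

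Since $\Lambda$ is arbitrary, the internal thresholds can be placed as far above the particle mass as one likes. Also, each single term of (4.4) is analytic in both half-planes at a right angle, by Step 1 in the proof of Theorem 4.1(iii). The obstruction is therefore invisible for every finite sum of these graphs.

We have not obtained positivity. The amplitudes are real near threshold, so the models violate unitarity. Theorem 4.1 does not decide maximal analyticity for Wightman fields with positive metric, nor order by order in perturbation theory. It shows that a non-perturbative proof must use positivity, or another hypothesis beyond the linear axioms. No further analytic completion within the linear program can reach the Mandelstam domain.

## Appendix A. Cancellations between sectors

The following lemma is a form of Veltman's largest time argument [Ve].

**Lemma A.1.** *In sums of the form (3.3), taken over all assignments of the vertices to a list of sectors, the following operations do not change the value.*

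*(a) Deleting two adjacent sectors of opposite type which contain no external point and have none between them.*

*(b) Moving the only external point of an adjacent pair $\bar T\,T$ from one of these sectors to the other.*

*(c) Replacing three consecutive sectors $T\,\bar T\,T$ by a single $T$ sector. Here the middle sector must contain no external point, and in some Lorentz frame the external points of the first sector must all be later than those of the third.*

*Proof.* Smear the external points in their spatial variables, and fix all times. Apart from a null set, the times are distinct. List the points of each $T$ sector by decreasing time and those of each $\bar T$ sector by increasing time. This orders all points linearly, and every line carries the Wightman propagator belonging to that order. A term therefore depends on $\sigma$ only through this order and the vertex signs.

The earliest point of an adjacent pair $T\,\bar T$ stands at the junction of the two sectors. So does the latest point of a pair $\bar T\,T$. Moving this point across the junction preserves the order. If the point is a vertex, the move reverses the sign.

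In (a), all terms in which the pair is non-empty cancel in this way.

In (b), the terms with a vertex later than the external point cancel. In the other terms the external point stands at the junction, whichever sector it belongs to.

For (c), call the three sectors $A,B,C$, and choose a time $\tau$ that separates the two groups of external points. The terms in which $A\cup B$ contains a vertex earlier than $\tau$ cancel, by moving the earliest such vertex. Among the remaining terms, those in which $B\cup C$ contains a vertex later than $\tau$ cancel, by moving the latest such vertex. In the surviving terms $B$ is empty, $A$ contains the points later than $\tau$, and $C$ contains the earlier ones. This is the order of a single $T$ sector. ∎

## Appendix B. Proof of Lemma 3.2 and Lemma 3.3

*Proof of Lemma 3.2.* Call a line *cut* if its ends lie in different sectors. After the cut lines are removed, each connected component $K$ of $\Gamma$ lies in one sector. By (3.2) and Gaussian integration, the Fourier transform of the product of its lines is a momentum conserving delta function times
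$$h_K=\text{const}\int_{\alpha>0}\frac{d\alpha}{U_K^2}\prod_{e\in K}w_e(\pm\alpha_e)\,e^{\pm iQ_K}.$$
Here $Q_K$ is a quadratic form in the momenta entering $K$, with coefficients $O(\sum\alpha_e)$. The Symanzik polynomial $U_K$ dominates a product of distinct $\alpha_e$. For every $L$ we have
$$|w_e(\alpha)|\le C\|\psi_e\|_{C^L}\,|\alpha|^{16}\langle\alpha\rangle^{-L}.$$
Hence $h_K$ is smooth, and its derivatives obey bounds of the asserted form.

Now multiply by the cut lines. At first give their Fourier transforms $2\pi\theta(q^0)\rho_e(q^2)$ a smooth momentum cut-off. The Fourier transform of the product is then an integral over the momenta of the cut lines. Since $\Gamma$ is connected, the delta functions can be solved along a spanning tree of the graph obtained by contracting each component. One overall delta function remains, and the integrand is smooth.

The lines crossing a given boundary between sectors carry momenta in $\bar V_3^+$. These momenta add up to the total momentum entering to the right of that boundary. The remaining integration is therefore confined to $|q_e|\le C|p|$.

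Consequently the cut-off can be removed in momentum space, and differentiation under the integral gives the bounds. In position space the regularized lines converge locally uniformly, with uniform polynomial bounds. So the limit is the Fourier transform of $G_\sigma$. ∎

*Proof of Lemma 3.3.* We use the standard estimate [Rue] for smooth solutions of the Klein–Gordon equation. For a suitable Schwartz norm on $\mathbb R^3$,
$$\Big|\int v(\mathbf k)\,e^{\mp i\omega y^0+i\mathbf k\cdot\mathbf y}\,d\mathbf k\Big|\le\|v\|\,\langle y\rangle^{-3/2}.\tag{B.1}$$
This settles the Wightman lines, because the multiplier in (2.1) equals $1$ on the mass shell.

For $\Delta^T$, split $\hat f$ into $\chi^+\hat f$, $\chi^-\hat f$ and a remainder. The remainder does not occur in $f_\tau$, and it contributes a Schwartz function to $\Delta^Tf$.

For the part $\chi^+\hat f$ put $\xi=k^0-\omega$ and $v(\xi,\mathbf k)=\chi^+\hat f/(k^0+\omega)$. The function $v$ is a Schwartz function of $(\xi,\mathbf k)$ and depends continuously on $f$. We use the identity
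$$\frac{i\,e^{-i\xi T}}{\xi+i0}=\int_{-\infty}^Te^{-i\xi\vartheta}d\vartheta .$$
It shows that the contribution of this part to $\Delta^Tf_\tau(y)$ is
$$\int_{-\infty}^{y^0-\tau}u_\vartheta(y)\,d\vartheta,\qquad
u_\vartheta(y)=\int e^{-i\xi\vartheta}\,v(\xi,\mathbf k)\,e^{-i\omega y^0+i\mathbf k\cdot\mathbf y}\,d\xi\,d\mathbf k .$$
By (B.1), $|u_\vartheta(y)|\le\|f\|\langle\vartheta\rangle^{-2}\langle y\rangle^{-3/2}$. This gives the required bound, uniformly in $\tau$.

The contribution tends to $0$ as $\tau\to+\infty$. As $\tau\to-\infty$ it tends to $\int_{\mathbb R}u_\vartheta(y)\,d\vartheta=\int f(x)\Delta^+(y-x)\,dx$. The part $\chi^-\hat f$ is treated in the same way. Its contribution tends to $0$ as $\tau\to-\infty$, and to $\int f(x)\Delta^+(x-y)\,dx$ as $\tau\to+\infty$. ∎

## References

[AG] S. Albeverio, H. Gottschalk, Scattering theory for quantum fields with indefinite metric, Commun. Math. Phys. 216 (2001) 491.

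[BEG] J. Bros, H. Epstein, V. Glaser, Nuovo Cim. 31 (1964) 1265; Commun. Math. Phys. 1 (1965) 240.

[BI] J. Bros, D. Iagolnitzer, Causality and local analyticity: mathematical study, Ann. Inst. H. Poincaré A 18 (1973) 147.

[CSZ1] M. Correia, A. Sever, A. Zhiboedov, An analytical toolkit for the S-matrix bootstrap, arXiv:2006.08221.

[CSZ2] M. Correia, A. Sever, A. Zhiboedov, Probing multi-particle unitarity with the Landau equations, arXiv:2111.12100.

[ELOP] R. J. Eden, P. V. Landshoff, D. I. Olive, J. C. Polkinghorne, *The Analytic S-Matrix*, Cambridge University Press, 1966.

[ELPT] R. J. Eden, P. V. Landshoff, J. C. Polkinghorne, J. C. Taylor, Acnodes and cusps on Landau curves, J. Math. Phys. 2 (1961) 656.

[GLTZ] M. A. Gumus, D. Leflot, P. Tourkine, A. Zhiboedov, Neural S-matrix bootstrap II: solvable 4d amplitudes with particle production, arXiv:2601.22145.

[Jo] R. Jost, Ein Beispiel zum Nukleon-Vertex, Helv. Phys. Acta 31 (1958) 263.

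[KSW] R. Karplus, C. M. Sommerfield, E. H. Wichmann, Phys. Rev. 111 (1958) 1187; Phys. Rev. 114 (1959) 376.

[KW] G. Källén, A. S. Wightman, Mat. Fys. Skr. Dan. Vid. Selsk. 1, no. 6 (1958).

[Le1] H. Lehmann, Nuovo Cim. 10 (1958) 579.

[Le2] H. Lehmann, Analytic properties of scattering amplitudes in two variables in general quantum field theory, Commun. Math. Phys. 2 (1966) 375.

[Man1] S. Mandelstam, Phys. Rev. 112 (1958) 1344.

[Man2] S. Mandelstam, Some rigorous analytic properties of transition amplitudes, Nuovo Cim. 15 (1960) 658.

[Mar1] A. Martin, Nuovo Cim. A 42 (1966) 930; Nuovo Cim. A 44 (1966) 1219.

[Mar2] A. Martin, in *Proceedings of the 1967 International Conference on Particles and Fields*, Wiley, New York, 1967, p. 255.

[Mar3] A. Martin, The rigorous analyticity-unitarity program and its successes, arXiv:hep-ph/9906393.

[MS] G. Morchio, F. Strocchi, Infrared singularities, vacuum structure and pure phases in local quantum field theory, Ann. Inst. H. Poincaré A 33 (1980) 251.

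[Os] A. Ostendorf, Feynman rules for Wightman functions, Ann. Inst. H. Poincaré A 40 (1984) 273.

[Rud] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[Rue] D. Ruelle, On the asymptotic condition in quantum field theory, Helv. Phys. Acta 35 (1962) 147.

[St] O. Steinmann, Perturbation theory of Wightman functions, Commun. Math. Phys. 152 (1993) 627.

[Ve] M. Veltman, Unitarity and causality in a renormalizable field theory with unstable particles, Physica 29 (1963) 186.
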